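\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The Second Term in the Diameter of Cyclohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diameter of the $d$-dimensional cyclohedron is shown to be $5d/2-\sqrt{d}+O(1)$. For every $d$, it lies between $5d/2-\sqrt{d}-4$ and $5d/2-\sqrt{d}+26$. This reduces to a constant the gap of order $\sqrt{d}$ between the two bounds obtained by Pournin.
\end{abstract}

\section{Introduction}

The cyclohedra of Raoul Bott and Clifford Taubes \cite{BT} were realized as polytopes by Martin Markl \cite{Markl} and Rodica Simion \cite{Simion}. They are the graph associahedra of cycles \cite{CD}, and also the generalized associahedra of types B and C \cite{FZ}. In the two other infinite families of generalized associahedra, the diameter is eventually an affine function of the dimension $d$. In type A it is $2d-4$, as shown by Daniel Sleator, Robert Tarjan, and William Thurston for large $d$ \cite{STT} and by Lionel Pournin for all $d>9$ \cite{P14}. In type D it is $2d-2$, by a theorem of Cesar Ceballos and Vincent Pilaud \cite{CP}.

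For the diameter $\Delta$ of the $d$-dimensional cyclohedron, Pournin \cite{P17} proved that
$$
\frac{5d}{2}-4\sqrt{d}-4\leq\Delta\leq\left\lceil\frac{5d}{2}\right\rceil-2.
$$
The diameters of many other graph associahedra have been estimated (see \cite{CPV,MP}), but these two bounds do not appear to have been improved. They leave open whether the square root reflects the geometry of cyclohedra or only the method of proof. In type A, for instance, the lower bound $2d-O(\sqrt{d})$ of Patrick Dehornoy \cite{Dehornoy} has such a term while the diameter has none. This article shows that the square root is present in the diameter of cyclohedra, and finds its coefficient. For every positive integer $d$,
$$
\frac{5d}{2}-\sqrt{d}-4\leq\Delta\leq\frac{5d}{2}-\sqrt{d+700}+\frac{51}{2}.
$$
The left-hand side exceeds the earlier lower bound for all $d$, the right-hand side is less than the earlier upper bound for all $d\geq57$, and the two differ by less than $30$. In particular,
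$$
\lim_{d\rightarrow\infty}\frac{5d/2-\Delta}{\sqrt{d}}=1.
$$

The upper bound is proven in Section \ref{s.up}. Whereas the paths built in \cite{P17,STT} gather edges at a single vertex, the paths built here change that vertex many times, and save one flip at each change. Section \ref{s.pairs} describes the pairs of triangulations used for the lower bound, and derives that bound from an inequality on their distance. This inequality is obtained by Pournin's method of deletions \cite{P14,P17}. The required local statements are collected in Section \ref{s.del}. They are combined in Section \ref{s.main} by a new amortized count, which provides the sharp coefficient. Section \ref{s.disc} comments on the constant term.

\section{A sharper upper bound on the diameter}
\label{s.up}

Let $n=d+1$, and label the vertices of a regular polygon $\pi$ clockwise by the integers modulo $2n$. An edge is a pair of vertices. As in \cite{P17}, the word \emph{diagonal} is reserved for the edges $\{x,x+n\}$. A triangulation is a maximal set of non-crossing edges, boundary edges included. It is centrally symmetric if it is invariant under $x\mapsto x+n$, and it then contains exactly one diagonal. A flip replaces an interior edge by the edge joining the two other vertices of its two triangles. In a centrally symmetric triangulation, the opposite edge is replaced at the same time, and a diagonal is always replaced by a diagonal. The centrally symmetric triangulations of $\pi$ and their flips form the graph of the $d$-dimensional cyclohedron \cite[Theorem 1]{Simion}. The distance in this graph is denoted by $\delta$.

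The \emph{comb} at a vertex $z$ of a convex polygon is the triangulation whose interior edges all contain $z$. Any other triangulation has a flip that increases the degree of $z$ \cite{STT}. Hence a triangulation with $N$ triangles can be \emph{combed at $z$} with one flip for each interior edge that avoids $z$, that is with at most $N-1$ flips.

Assume that $n\geq3$ in the rest of the section. It is convenient to remove the symmetry.

\begin{definition}
A \emph{marked triangulation} of a convex polygon is a triangulation with one distinguished oriented edge $(z,u)$, possibly on the boundary, called the \emph{arrow}. Its \emph{tail} is $z$. A \emph{move} is a flip of an interior edge other than the arrow, a \emph{reversal}, which changes the arrow to $(u,z)$, or a \emph{pivot}, which changes it to $(z,x)$ where $zux$ is a triangle.
\end{definition}

Consider a centrally symmetric triangulation of $\pi$, and its triangle with vertices $z<u<z+n$. Keep the half of the triangulation on the vertices $z,\ldots,z+n$, and collapse this triangle by identifying $z$ with $z+n$. The result is a triangulation of the polygon whose vertices are the integers modulo $n$, marked by the arrow $(z,u)$. This is a bijection, under which flips become moves: the flip of the diagonal is the reversal, the flips of $\{z,u\}$ and $\{u,z+n\}$ are the pivots, and the other flips are unchanged. It is therefore enough to count moves between marked triangulations of an $n$-gon.

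Triangulations will also be viewed as graphs. Note that cutting a triangulation along an interior edge does not change the distances within either part.

\begin{lemma}\label{l.sweep}
Let $T$ be a marked triangulation with $N$ triangles and arrow $(z,u)$. Let $t\neq z$ be a vertex at distance $\rho$ from the set $\{z,u\}$ in $T$. At most $N-1+\rho$ moves transform $T$ into the comb at $z$ with arrow $(z,t)$.
\end{lemma}
\begin{proof}
If $t=u$, comb $T$ at $z$. Otherwise, use induction on $N+\rho$. Call a marked triangulation with tail $z$ \emph{reducible} if an interior edge at $z$ cuts it into two parts, one of which contains both $t$ and the arrow. If its arrow is at distance $\rho'\leq\rho$ from $t$, then $N-2+\rho'$ moves suffice: apply induction to that part and comb the other.

One can thus assume that $T$ is not reducible. Its arrow is then a boundary edge, contained in a triangle $zux$. If some shortest path from the arrow to $t$ visits $x$, pivot to $(z,x)$ and apply induction. Assume that none does. If $t$ lies beyond $\{z,x\}$, these paths start at $z$, and the same pivot gives a reducible triangulation with $\rho'\leq\rho$.

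Otherwise, $t$ lies beyond $\{u,x\}$. Flip this edge into $\{z,y\}$, which preserves the shortest paths. The result is reducible, with $\rho'\leq\rho$, unless $t$ lies strictly beyond $\{x,y\}$. In that last case the shortest paths visit $y$. A second move, the pivot to $(z,y)$, then gives a reducible triangulation with $\rho'\leq\rho-1$.
\end{proof}

Now let $T^-$ and $T^+$ be marked triangulations of the $n$-gon with distinct tails $s$ and $t$. Think of $s$ as the top of the polygon and of $t$ as its bottom. The two boundary paths from $s$ to $t$ are the \emph{sides}. The notation $x<x'$ means that $x$ is above $x'$ on the same side, and $x+i$ is the vertex $i$ steps below $x$ on that side. A \emph{chord} is an edge that joins an inner vertex of one side to an inner vertex of the other. The number of interior edges of $T^+$ at a vertex $v$ is denoted by $\deg(v)$.

\begin{definition}
A \emph{gate} with \emph{apex} $v$ consists of a chord $\{x_1,y\}$ of $T^+$, its \emph{entrance}, and a chord $\{x,v\}$ of $T^-$, its \emph{exit}, such that $x_1\leq x$, $y<v$, and one of the following holds.
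\begin{itemize}
\item[(I)] $x_1=x$ and $\deg(v)\geq2$. The \emph{track} of the gate is then the boundary path from $y$ down to $v$.
\item[(II)] $T^-$ has a chord $\{x_0,y\}$ with $x_0\leq x_1$, and $\deg(v)+\mu\geq4$, where $\mu$ counts the chords $\{x',v\}$ of $T^-$ with $x'\leq x$. The \emph{track} is then the boundary path from $x_0$ down to $x$.
\end{itemize}
The vertices of the gate are the ones just named. A gate \emph{follows} another if all its vertices are strictly below the exit of the other.
\end{definition}

Each gate saves one move, in the following sense.

\begin{lemma}\label{l.gates}
Consider $m\geq0$ gates, each following the previous one. If a path $\Gamma$ from $s$ to $t$ in $T^-$, of length $|\Gamma|$, runs down their tracks in this order, then
$$
\delta(T^-,T^+)\leq2n-4+|\Gamma|-m.
$$
\end{lemma}
\begin{proof}
Let $v_1,\ldots,v_m$ be the apices and let $v_0=s$. The entrances cut the polygon into regions numbered from $0$ to $m$. Vertex $v_k$ belongs to region $k$ and to no entrance. Let $W$ be the triangulation that is the comb at $v_k$ in region $k$ for all $k$, with arrow $(t,v_m)$.

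One reaches $W$ from $T^+$ by combing each region. The arrow of $T^+$ lies in region $m$. If it differs from $(t,v_m)$, first comb the part of this region that is bounded by the arrow and contains $v_m$, then pivot to $(t,v_m)$, and finish the combing. The entrances and the edges at $v_1,\ldots,v_m$ are never flipped. Hence
\begin{equation}\label{e.back}
\delta(W,T^+)\leq(n-3)-m-\sum_{k=1}^m\deg(v_k)+1.
\end{equation}

A path from $T^-$ to $W$ is now built in $m+1$ stages. Let $\Omega$ be the polygon between the exits of gates $k-1$ and $k$, extending up to $s$ if $k=1$ and down to $t$ if $k=m+1$. Call $N$ its number of triangles. When stage $k$ begins, the triangulation agrees with $T^-$ in $\Omega$ and below it. The arrow has tail $z=v_{k-1}$, and if $k>1$ it is the exit of gate $k-1$.

Assume that $k\leq m$, and name the vertices of gate $k$ as in the definition. Let $\kappa$ be the length of its track, and $\rho$ the distance in $T^-$ from the arrow to the top of that track.

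For a gate of type (I), use Lemma \ref{l.sweep} to comb $\Omega$ at $z$ with arrow $(z,y)$. Comb the polygon with vertices $z,y,y+1,\ldots,v$ at $v$, using $\kappa-1$ flips. Then pivot to $(z,v)$, reverse the arrow, pivot to $(v,x)$, and flip $\{z,v\}$ into $\{x,y\}$. This takes at most $N+\rho+\kappa+2$ moves.

For a gate of type (II), the chord $\{x_0,y\}$ cuts $\Omega$ into an upper part with $N_1$ triangles and a lower part with $N_2$ triangles. Use Lemma \ref{l.sweep} to comb the upper part at $z$ with arrow $(z,x_0)$. Comb the lower part at $v$, using at most $N_2-\mu$ flips. Flip $\{x_0,y\}$ into $\{z,v\}$ and pivot to $(z,v)$. Flip $\{x',v\}$ into $\{z,x'+1\}$ successively for $x_0\leq x'<x_1$. Reverse the arrow, pivot to $(v,x_1)$, and flip $\{z,v\}$ into $\{x_1,y\}$. Finally, pivot step by step from $(v,x_1)$ to $(v,x)$. The number of moves is at most
$$
(N_1-1+\rho)+(N_2-\mu)+5+\kappa=N+\rho+\kappa+4-\mu.
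$$

For both types, the stage takes at most $N+\rho+\kappa+\deg(v)$ moves. It leaves in $\Omega$ the comb at $z$ above the entrance and the comb at $v$ below it, with arrow $(v,x)$, so the next stage can begin. The last stage applies Lemma \ref{l.sweep} with target $t$ and reverses the arrow. It reaches $W$ in at most $N+\rho$ moves, where $\rho$ is now the distance from the arrow to $t$.

The numbers $N$ sum to $n-2$. As each track ends on the exit of its gate, the numbers $\rho$ and $\kappa$ sum to at most $|\Gamma|$. Thus $\delta(T^-,W)\leq n-2+|\Gamma|+\sum_{k=1}^m\deg(v_k)$. Adding (\ref{e.back}) gives the result.
\end{proof}

With $m=0$, Lemma \ref{l.gates} shows that if $T^-$ and $T^+$ are far apart, then $s$ and $t$ are at distance almost $n/2$ in both graphs. Such triangulations have a rigid structure, in which many gates can be found.

Let $T$ be either $T^-$ or $T^+$. Call $D$ the distance of $s$ and $t$ in $T$, assume that $D\geq2$, and let $\varepsilon=n-2D$. The \emph{layer} $V_k$ is the set of the vertices at distance $k$ from $s$ in $T$. It is \emph{regular} if $1\leq k\leq D-3$ and each of $V_k$, $V_{k+1}$, $V_{k+2}$ has exactly two elements. A superscript $-$ or $+$ will indicate which triangulation is meant.

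\begin{lemma}\label{l.layers}
At least $D-3-3\varepsilon$ layers are regular. If $V_k=\{p,q\}$ is regular, then for $0\leq i\leq2$, $V_{k+i}=\{p+i,q+i\}$ is a chord of $T$. At most $\varepsilon$ vertices other than $s$ and $t$ lie on no chord of $T$.
\end{lemma}
\begin{proof}
The triangles crossed by the segment from $s$ to $t$ form a polygon. Its boundary consists of two paths from $s$ to $t$ in $T$, whose inner vertices are the ends of the chords of $T$ on either side. Both paths meet $V_k$ whenever $0<k<D$. This accounts for $2(D-1)$ of the $n-2$ vertices other than $s$ and $t$, and only $\varepsilon$ remain. The first and last assertions follow.

Suppose that $0<k<D$ and $V_k=\{p,q\}$. An edge of $T$ crossing $\{p,q\}$ would provide a path from $s$ to $t$ avoiding $V_k$. Hence $\{p,q\}$ is a chord of $T$. The vertices strictly below it are at distance more than $k$ from $s$, so $p+1$ and $q+1$ belong to $V_{k+1}$. This gives the second assertion.
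\end{proof}

The \emph{ladder} of a regular layer consists of these three chords and of the two chords of $T$ between them. Say that $k$ is \emph{good} if $V_k^-$ is regular, and each of its two vertices belongs to a regular layer of $T^+$ whose other vertex lies on a chord of $T^-$.

By Lemma \ref{l.layers}, at most $n-2-2(D^+-3-3\varepsilon^+)=7\varepsilon^++4$ vertices other than $s$ and $t$ are outside the regular layers of $T^+$. At most $\varepsilon^-$ further vertices share such a layer with a vertex that lies on no chord of $T^-$. The number $G$ of good integers therefore satisfies
\begin{equation}\label{e.good}
G\geq D^--7-4\varepsilon^--7\varepsilon^+.
\end{equation}

\begin{lemma}\label{l.exist}
Let $k$ be good. Write $V_k^-=\{p,q\}$ in either order, and let $\{p,q'\}$ and $\{p',q\}$ be the layers of $T^+$ that contain $p$ and $q$. There is a gate whose track is on the side of $q$, whose exit is in the ladder of $V_k^-$, and each of whose vertices either belongs to that ladder or is within distance $1$ of $p'$ or $q'$ in $T^-$.
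\end{lemma}
\begin{proof}
Suppose that $q'<q$. Three edges of the ladder of $\{p',q\}$ contain $q$ or $q+1$, so $\deg(q+i)\geq2$ for some $i\in\{0,1\}$. The entrance $\{p+i,q'+i\}$ and the exit $\{p+i,q+i\}$ form a gate of type (I) with apex $q+i$.

Suppose that $q'\geq q$. The two layers of $T^+$ are equal, or disjoint and non-crossing, so $p'\leq p$. Consider the five edges of the ladder of $\{p,q\}$ in $T^-$ and the five edges of the ladder of $\{p,q'\}$ in $T^+$. Counting with multiplicity, some $v\in\{p,p+1,p+2\}$ is in at least four of these ten edges.

If $p'<v$, take $\{q,p'\}$ as the entrance, and the lowest edge at $v$ of the first ladder as the exit. There is a chord $\{x_0,p'\}$ of $T^-$ with $x_0\leq q$. Indeed, one can take $x_0=q$ if $p'=p$, and otherwise any chord of $T^-$ at $p'$ will do, since it cannot cross $\{p,q\}$. This is a gate of type (II) with apex $v$.

If $p'=v$, then $v=p$ and $q'=q$, and both ladders contain $\{p,q+1\}$. The entrance $\{p,q\}$ and the exit $\{p,q+1\}$ form a gate of type (I) with apex $q+1$.
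\end{proof}

It remains to balance two savings. If the chords of $T^-$ and $T^+$ stay close to each other, many gates follow one another. If they do not, some chord provides a short path $\Gamma$.

\begin{theorem}\label{t.up}
Any two centrally symmetric triangulations of a polygon with $2d+2$ vertices, where $d\geq2$, are at distance at most $5d/2-\sqrt{d+700}+51/2$.
\end{theorem}
\begin{proof}
Let $T^-$ and $T^+$ be the corresponding marked triangulations, and write their distance as $5n/2-4-\sigma$. It suffices to show that $\sigma\geq0$ and
\begin{equation}\label{e.sigma}
(\sigma+4)^2\geq n-46\sigma-14,
\end{equation}
because (\ref{e.sigma}) can be rewritten as $(\sigma+27)^2\geq d+700$.

If the tails coincide, the two triangulations of $\pi$ share their diagonal. Combing one half of each shows that their distance is at most $2n-4$. Then $\sigma\geq n/2$ and (\ref{e.sigma}) holds. Assume that the tails differ. Lemma \ref{l.gates} with $m=0$, applied in both directions, gives
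$$
D^\pm\geq n/2-\sigma\qquad\mbox{and}\qquad\varepsilon^\pm\leq2\sigma.
$$
As $D^\pm\leq n/2$, this shows that $\sigma\geq0$. One can assume that the right-hand side of (\ref{e.sigma}) is positive, so that $D^\pm\geq2$. By (\ref{e.good}),
\begin{equation}\label{e.G}
2G\geq n-46\sigma-14.
\end{equation}

Every chord determines two paths from $s$ to $t$ that go down one side, cross the chord, and go down the other side. Their lengths sum to $n+2$. Let $\Gamma$ be a shortest such path over all chords of $T^-$ and $T^+$, and let $\gamma$ be its chord. Exchanging the roles of the two triangulations from the outset if needed, assume that $\gamma\in T^-$. Write $|\Gamma|=n/2+1-g/2$, where $g$ is a non-negative integer. All these paths have lengths between $|\Gamma|$ and $|\Gamma|+g$. Hence, when two chords of $T^-\cup T^+$ share a vertex, their other ends are at most $g$ boundary edges apart.

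Some residue class modulo $g+4$ contains $m\geq G/(g+4)$ good integers $k_1<\cdots<k_m$. For each $k_i$, Lemma \ref{l.exist} provides a gate with its track on a prescribed side. The vertices of this gate are in the ladder of $V^-_{k_i}$ or within distance $g+1$ of $V^-_{k_i}$ in $T^-$. If $i>1$, the chord $V^-_{k_{i-1}+2}$ is above $V^-_{k_i}$ and at distance at least $g+2$ from it. The gate is thus strictly below that chord, and it follows the previous gate.

Prescribe the side on which $\Gamma$ starts as long as $V^-_{k_i+2}$ is above or equal to $\gamma$. Discard the first $k_i$ for which this fails, if any, and prescribe the other side for all subsequent ones, whose gates are below $\gamma$. Then $\Gamma$ runs down the tracks of at least $m-1$ gates. By Lemma \ref{l.gates},
$$
\delta(T^-,T^+)\leq2n-4+\left(\frac n2+1-\frac g2\right)-(m-1)\leq\frac{5n}{2}-\frac{g+4}{2}-\frac{G}{g+4}\leq\frac{5n}{2}-\sqrt{2G}.
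$$
Thus $\sigma+4\geq\sqrt{2G}$, and (\ref{e.sigma}) follows from (\ref{e.G}).
\end{proof}

Since the $1$-dimensional cyclohedron is a segment, the bound holds in all dimensions.

\begin{corollary}\label{c.up}
For all $d\geq1$, $\Delta\leq5d/2-\sqrt{d+700}+51/2$.
\end{corollary}

\section{Distant pairs defined by two words}
\label{s.pairs}

Fix integers $a\geq0$ and $b\geq1$. Consider \emph{left} letters $l_1,\ldots,l_b$, \emph{right} letters $r_1,\ldots,r_{a+b}$, and the words
\begin{align*}
w^-&=r_1\cdots r_a\;l_1r_{a+1}\;l_2r_{a+2}\cdots l_br_{a+b},\\
w^+&=l_1r_1\;l_2r_2\cdots l_br_b\;r_{b+1}\cdots r_{a+b}.
\end{align*}
Thus $l_i$ precedes $r_j$ in $w^-$ when $i+a\leq j$, and in $w^+$ when $i\leq j$.

Let $S$ be a set of $p\geq1$ left letters and $q\geq1$ right letters, and let $w^\pm(S)$ be the subwords they form. From now on, $n=p+q$ and the vertices of $\pi$ are the integers modulo $2n$. Identify the $k$-th left letter of $S$ with the boundary edge $\{k-1,k\}$ and its $k$-th right letter with $\{-k,1-k\}$. Each pair of opposite boundary edges then contains exactly one letter.

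Two centrally symmetric triangulations are defined by their interior edges as follows. For each prefix of $w^-(S)$ with $x$ left and $y$ right letters, where $0\leq x+y\leq n-2$, $A^-(S)$ contains $\{x,n-y\}$ and the opposite edge. For each prefix of $w^+(S)$ with $x$ left and $y$ right letters, where $2\leq x+y\leq n$, $A^+(S)$ contains $\{-y,x\}$ and the opposite edge. The distance of these triangulations is denoted by $\delta(S)$.

\begin{definition}
When $S$ consists of all $a+2b$ letters, $\{A^-(S),A^+(S)\}$ is called the $(a,b)$-pair.
\end{definition}

This pair is a modification of the one that gives the lower bound in \cite{P17}. The first triangulation is the same. The second one is a zigzag in \cite{P17}, while here it has a comb at each end of its diagonal. The following inequality is proven in Section \ref{s.main}.

\begin{theorem}\label{t.main}
If $a\geq6$, the distance of the $(a,b)$-pair is at least
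$$
5b+2a-6-\frac{b}{a-2}.
$$
Moreover, for every $a\geq0$, the distance of the $(a,1)$-pair is at least $2a$.
\end{theorem}

The announced lower bound is obtained by taking $a$ close to $\sqrt{d}$.

\begin{corollary}\label{c.low}
For all $d\geq1$, $\Delta\geq5d/2-\sqrt{d}-4$.
\end{corollary}
\begin{proof}
The $(d-1,1)$-pair shows that $\Delta\geq2d-2$, which suffices when $d\leq10$. Assume that $d\geq11$. Let $h$ be an integer with the parity of $d-1$ such that $4\leq h\leq d-3$. Theorem \ref{t.main} with $a=h+2$ and $b=(d-1-h)/2$ gives
\begin{equation}\label{e.h}
\Delta\geq\frac{5d}{2}-4-\frac12\left(h+\frac{d-1}{h}\right)=\frac{5d}{2}-\sqrt{d}-4+\frac{1-(h-\sqrt{d})^2}{2h}.
\end{equation}
Unless $d$ is $12$ or $14$, there is such an $h$ with $|h-\sqrt{d}|\leq1$, and the result follows. In these two dimensions, take $h=5$. As $\Delta$ is an integer, (\ref{e.h}) yields $\Delta\geq23$ and $\Delta\geq28$ respectively, as required.
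\end{proof}

\section{Letter deletions}
\label{s.del}

The \emph{tip} of a letter in a triangulation is the third vertex of the triangle that contains it. The following facts are read from the definition of $A^\pm(S)$, where $x$ and $y$ count the left and the right letters that precede the considered letter in the relevant word.
\begin{itemize}
\item In $A^-(S)$, a letter that is not last in $w^-(S)$ has tip $n-y$ if it is left, and $n+x$ if it is right.
\item In $A^+(S)$, a letter that is not first in $w^+(S)$ has tip $-y$ if it is left, and $x$ if it is right.
\end{itemize}
An \emph{ear} is a triangle with two boundary edges. Up to symmetry, the only ear of $A^-(S)$ is formed by the last two letters of $w^-(S)$, and the only ear of $A^+(S)$ by the first two letters of $w^+(S)$. If an edge of a triangulation cuts off two or more consecutive letters, then two of these form an ear.

A flip is \emph{incident} to a letter if it changes its tip. The two ends of the letter and its two tips are then the vertices of a quadrilateral in which the flip takes place. For each set $S$, fix a geodesic from $A^-(S)$ to $A^+(S)$, and call $f(\lambda)$ the number of its flips that are incident to the letter $\lambda$.

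\begin{lemma}\label{l.del}
If $S\setminus\{\lambda\}$ contains letters of both kinds, then $\delta(S)\geq\delta(S\setminus\{\lambda\})+f(\lambda)$.
\end{lemma}
\begin{proof}
This is an instance of \cite[Lemma 1]{P17}. Contract $\lambda$ and the opposite edge in every triangulation of the geodesic. The flips incident to $\lambda$ disappear and the others remain flips. The new path joins $A^-(S\setminus\{\lambda\})$ to $A^+(S\setminus\{\lambda\})$, because the prefixes of the shorter words are obtained by erasing $\lambda$ from those of $w^\pm(S)$.
\end{proof}

A flip that creates an ear is incident to both of its letters, and just before this flip they have the same tip. This gives the next statement, which is the substance of \cite[Lemma 2]{P17}.

\begin{lemma}\label{l.ear}
Suppose that two letters form an ear at one end of a path, and that their triangles have no common edge at the other end. Along this path, each of them is incident to a flip, and one of them to at least two flips.
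\end{lemma}
\begin{proof}
Walk toward the end that contains the ear. Just before the ear is created, the two triangles share an edge, so one of them has been modified earlier.
\end{proof}

\begin{lemma}\label{l.jump}
Let $1\leq k<q$ and $0\leq x<x'\leq p$. At least two incident flips are needed to change the tip of the $k$-th right letter from $n+x$ to $x'$. In particular, this letter $r$ satisfies $f(r)\geq2$ if some left letter follows it in $w^-(S)$ and precedes it in $w^+(S)$.
\end{lemma}
\begin{proof}
A single flip would take place in the quadrilateral with vertices $-k$, $1-k$, $x'$, and $n+x$. These cut the boundary of $\pi$ into arcs of lengths $1$, $x'+k-1$, $n+x-x'$, and $n-x-k$, all positive and less than $n$. The center of $\pi$ is thus interior to the quadrilateral, and the flip exchanges two diagonals. Opposite arcs then have the same length, so $x'-x=n-1$. This contradicts $x'\leq p\leq n-2$.
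\end{proof}

Call $r_j$ \emph{heavy} when $j<b$. Let the weight $\omega(\lambda)$ be $3$ if $\lambda$ is heavy and $2$ for every other letter, left or right. The weight of a set is the sum of the weights of its letters. The aim is to delete letters so that the distance drops by about the deleted weight, while staying in the following family.

\begin{definition}
A set $S$ is \emph{admissible} if it contains $l_b$ and $r_{a+b}$, no two left letters are adjacent in $w^-(S)$, and $w^+(S)$ has a left letter in first position and immediately after each heavy letter.
\end{definition}

The set of all letters is admissible. Provided that $l_b$ and $r_{a+b}$ are kept, admissibility is preserved when one deletes a left letter adjacent to another left letter in $w^+(S)$, or a right letter that is first or adjacent to another right letter in $w^-(S)$. If $S$ is admissible, the triangles of two left letters in $A^-(S)$ have no common edge.

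\begin{lemma}\label{l.rr}
Let $S$ be admissible. Let $rr'$ be two adjacent right letters of $w^-(S)$ that form an ear somewhere along the geodesic. One of the following holds:
\begin{itemize}
\item[(i)] $f(r)\geq\omega(r)$;
\item[(ii)] $f(r')>\omega(r')$;
\item[(iii)] $r'$ is heavy, $f(r')=3$, and exactly one left letter lies between $r$ and $r'$ in $w^+(S)$;
\item[(iv)] $r'$ is heavy, $f(r')=3$, several left letters lie between $r$ and $r'$ in $w^+(S)$, and one of them is incident to at least three flips.
\end{itemize}
\end{lemma}
\begin{proof}
As $w^-(S)$ ends with $l_br_{a+b}$ and $w^+(S)$ starts with a left letter, the ear is absent from both ends of the geodesic. It is created by a flip and destroyed by another, so $f(r)\geq2$. Assume that (i) and (ii) fail. Then $r$ is heavy and $f(r)=2$. Since $r$ is heavy, the tips $x$ and $x'$ of $r$ and $r'$ in $A^+(S)$ satisfy $x<x'$. By Lemma \ref{l.ear}, at least two flips after the ear are incident to $r'$. Hence $f(r')=3$ and $r'$ is heavy. If $x'=x+1$, then (iii) holds.

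Assume that $x'\geq x+2$. The flip that destroys the ear is the last one incident to $r$, so it gives both letters the tip $x$. The remaining flip incident to $r'$ changes its tip from $x$ to $x'$. Therefore $\{x,x'\}$ appears along the geodesic, and so does an ear formed by two of the left letters between $r$ and $r'$. By Lemma \ref{l.ear}, one of these two is incident to two flips before that moment. It is incident to a third one afterwards, because this ear is not in $A^+(S)$.
\end{proof}

The next lemma adapts \cite[Theorem 4]{P17} to admissible sets, with essentially the same proof.

\begin{lemma}\label{l.comb}
Let $S$ be admissible. Suppose that $w^+(S)$ starts with $lrl'$, where $l$ and $l'$ are left and $r$ is heavy, and that $c\geq2$ right letters precede $l$ in $w^-(S)$. Then $f(l)\geq3$, or one of these $c$ letters satisfies $f(\lambda)\geq\omega(\lambda)$.
\end{lemma}
\begin{proof}
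Here $l=\{0,1\}$ and $r=\{-1,0\}$. One can assume that $f(l)\leq2$ and, by Lemma \ref{l.jump}, that $f(r)=2$. The successive tips of $r$ are $n$, some vertex $z$, and $1$. The second flip incident to $r$ creates the ear formed by $l$ and $r$, so it changes the tip of $l$ from $z$ to $-1$. The first one removes either $\{-1,n\}$ or the diagonal $\{0,n\}$. Accordingly, $z=-j$ with $2\leq j<n$, or $z=n-1$. In both cases $z$ differs from the initial tip $n-c$ of $l$. Hence a single flip changes the tip of $l$ from $n-c$ to $z$, within the quadrilateral with vertices $0$, $1$, $n-c$, and $z$.

If $z=-j$, the triangulation before this flip contains $\{0,-j\}$ and $\{0,n-c\}$, and by symmetry $\{n,-c\}$. As these edges do not cross, $j\leq c$. If $z=n-1$, that triangulation contains $\{-c,-1\}$. Unless $z=n-1$ and $c=2$, one of its edges thus cuts off at least two of the first $c$ right letters. Two of them form an ear, and each outcome of Lemma \ref{l.rr} gives the result.

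If $z=n-1$ and $c=2$, the flip is incident to the second right letter and gives it the tip $n+1$. The tip of that letter in $A^+(S)$ is at least $2$. By Lemma \ref{l.jump}, two more flips are incident to it.
\end{proof}

\section{Proof of the inequality for distant pairs}
\label{s.main}

Letters will be deleted until no heavy one remains. At that point, the following bound applies.

\begin{lemma}\label{l.base}
If $S$ is admissible and has no heavy letter, then $\delta(S)\geq\omega(S)-4$.
\end{lemma}
\begin{proof}
Here $\omega(S)=2|S|$, and the case $|S|=2$ is trivial. Proceed by induction, using Lemma \ref{l.del}. Every right letter $r\neq r_{a+b}$ precedes $l_b$ in $w^-(S)$ and follows it in $w^+(S)$, so $f(r)\geq2$ by Lemma \ref{l.jump}. If such a letter is first or adjacent to another right letter in $w^-(S)$, delete it.

Otherwise, $w^-(S)$ alternates and $p=q$. If $p\geq3$, then by Lemma \ref{l.ear} one of the first two left letters is incident to two flips, and it can be deleted. If $p=2$, deleting the first right letter leaves two triangulations of a hexagon with no common interior edge. Their distance is at least $2$, so $\delta(S)\geq4$.
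\end{proof}

Now let $S$ be admissible with at least one heavy letter. Its first right letter $r$ is heavy, so it has at least two left letters. Call $l$ and $l'$ the first two. Let $c$ be the number of letters before $l$ in $w^-(S)$. The right letters between $l$ and $l'$ in $w^-(S)$ form the \emph{run} of $S$, which is not empty.

\begin{lemma}\label{l.step}
One of the following deletions transforms $S$ into an admissible set $S'$ such that
$$
\delta(S)-\delta(S')\geq\omega(S)-\omega(S')+\eta,
$$
where $\eta=1$ for (D5), $\eta=-1$ for (D7), and $\eta=0$ otherwise.

If $w^+(S)$ starts with $ll'$, the deleted letter is
\begin{itemize}
\item[(D1)] $l$, or
\item[(D2)] $l'$, the run having a single letter, or
\item[(D3)] a letter of the run other than its last one, or
\item[(D4)] a heavy letter of the run other than its first one, separated in $w^+(S)$ from the preceding right letter by exactly one left letter, or
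\item[(D5)] some letter of $S$.
\end{itemize}

If $w^+(S)$ starts with $lrl'$, then
\begin{itemize}
\item[(D6)] $c\geq2$, and one deletes either one of the first $c$ right letters, or both $l$ and $r$, or
\item[(D7)] $c=1$ and one deletes $r$, or $c=0$ and one deletes both $l$ and $r$.
\end{itemize}
\end{lemma}
\begin{proof}
All the inequalities come from Lemma \ref{l.del}. Suppose that $w^+(S)$ starts with $ll'$. Neither letter is $l_b$, since both precede a heavy letter. If $f(l)\geq2$, use (D1). Otherwise $f(l)=1$ and $f(l')\geq2$ by Lemma \ref{l.ear}. If $f(l')\geq3$, delete $l'$ by (D5). If the run has a single letter, use (D2).

In the remaining case $f(l')=2$ and the run has $e\geq2$ letters. The only flip incident to $l$ creates the ear formed by $l$ and $l'$, so both have tip $n-c$ just before it. The other flip incident to $l'$ thus changes its tip from $n-c-e$ to $n-c$. By symmetry, the edge $\{-c-e,-c\}$ appears along the geodesic. As it cuts off the run, two letters of the run form an ear. The four outcomes of Lemma \ref{l.rr} provide (D3), (D5), (D4), and (D5), respectively. In the last outcome, the deleted left letter is not $l_b$, because it precedes a heavy letter in $w^+(S)$. All these deletions preserve admissibility.

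Suppose that $w^+(S)$ starts with $lrl'$. The set $S\setminus\{l,r\}$ is admissible. Both words of $S\setminus\{l\}$ start with $r$, and $r$ has tip $1$ in $A^+(S\setminus\{l\})$, where it forms an ear with $l'$. Lemma \ref{l.jump}, with $x=0$ and $x'=1$, applies to $r$ in that set. Therefore
\begin{equation}\label{e.two}
\delta(S)\geq\delta(S\setminus\{l,r\})+f(l)+2.
\end{equation}
If $c\geq2$, Lemma \ref{l.comb} and (\ref{e.two}) provide (D6). If $c=1$, then $f(r)\geq2$ by Lemma \ref{l.jump}, which provides (D7). If $c=0$, the tip of $l$ changes from $n$ to $-1$. A single flip cannot do this, as it would replace a diagonal by $\{-1,1\}$. Thus $f(l)\geq2$, and (\ref{e.two}) provides (D7).
\end{proof}

Start from the set of all letters, and apply Lemma \ref{l.step} as long as a heavy letter remains. Call a step (D5) a \emph{gain} and a step (D7) a \emph{loss}. Letters keep their original indices throughout. For a set $K$ of integers, let $X(K)$ be the number of gains that delete a letter whose index is in $K$.

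Consider a loss. Just before it, let $l_i$ and $l_{i'}$ be the first two left letters and let $r_j$ be the first letter of the run, so that $i+a\leq j<i'+a$. The \emph{lag} of this loss is the set
$$
K=\{k\in\mathbb{Z}:j-a<k<i'\}.
$$
It will turn out that a loss with a small lag advances the process by almost $a$ indices. The next lemma shows that a large lag has to be paid for by gains.

\begin{lemma}\label{l.lag}
The lag $K$ of any loss satisfies $|K|\leq2+X(K)+X(K+a)$.
\end{lemma}
\begin{proof}
If $k\in K$, then $i<k<i'$. Hence $l_k$ was deleted before the loss, while $l_i$ was present. As $l_k$ was not the first left letter, this step was a gain or (D2). Let $k_1<\cdots<k_\nu$ be the elements of $K$ for which it was (D2). It suffices to show that $\nu\leq2+X(K+a)$.

When $l_{k_t}$ was deleted, it was the second left letter and $l_i$ was the first. In particular, these deletions occurred in the order of their indices. At that step the run had a single letter, which was $r_j$ because $i+a\leq j<k_t+a$. From then until the loss, $l_i$ remains the first left letter and $r_j$ remains the first letter of the run.

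Just after the deletion of $l_{k_t}$, the run has at least two letters. If $t<\nu$, it has only one when $l_{k_{t+1}}$ is deleted. Some step in between therefore shortens the run from $r_jr_{m_t}$ to $r_j$. This step deletes the last letter of the run, so it is a gain or (D4). Moreover,
$$
j+t\leq k_t+a\leq m_t<i'+a,
$$
so $j+1,\ldots,m_t$ all belong to $K+a$.

If all these $\nu-1$ steps are gains, the result follows. Otherwise, let $t$ be the largest integer for which the step is (D4). The later ones are $\nu-1-t$ gains that delete right letters. As $r_{m_t}$ is heavy, $m_t<b$, and the left letters initially between $r_j$ and $r_{m_t}$ in $w^+$ are $l_{j+1},\ldots,l_{m_t}$. Only one of them remains at that step, so at least $t-1$ were deleted earlier. These deletions are gains, because the other steps only delete left letters that precede every right letter of $w^+(S)$, while $r_j$ was present. Altogether, $X(K+a)\geq(\nu-1-t)+(t-1)=\nu-2$.
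\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
The total weight of the letters is $2b+3(b-1)+2(a+1)=5b+2a-1$. If $b=1$, no letter is heavy, and Lemma \ref{l.base} gives the second assertion.

Assume that $a\geq6$. Let $X$ and $Y$ be the total numbers of gains and losses. By Lemmas \ref{l.base} and \ref{l.step}, the distance of the $(a,b)$-pair is at least
\begin{equation}\label{e.total}
5b+2a-5+X-Y.
\end{equation}

Consider a loss, with $i$, $i'$, $j$, and $K$ as above, and let $j_0$ be the least index of a right letter just before it. Since $r_{j_0}$ precedes $l_{i'}$ in $w^+$, one has $j_0\leq i'-1$. As $|K|=i'-j+a-1$, Lemma \ref{l.lag} yields
\begin{equation}\label{e.progress}
j-j_0\geq a-|K|\geq a-2-X(K)-X(K+a).
\end{equation}

After the loss, every right letter has index at least $j$. The intervals $[j_0,j)$ of the different losses are therefore disjoint. They are contained in $[1,a+b-1)$, so their lengths sum to at most $a+b-2$.

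The lag is contained in the open interval $(i,i')$, and any later loss with another first left letter has its lag beyond $i'$. Further, at most two losses have the same first left letter $l_i$. Indeed, a loss with $c=1$ leaves $c=0$ for as long as $l_i$ is present, and a loss with $c=0$ deletes $l_i$. Hence every integer belongs to at most two lags, and the quantities $X(K)+X(K+a)$ sum to at most $4X$.

Summing (\ref{e.progress}) over all losses now gives $(a-2)Y\leq a+b-2+4X$. Since $a-2\geq4$,
$$
Y-X\leq1+\frac{b}{a-2}.
$$
Substituting this into (\ref{e.total}) completes the proof.
\end{proof}

\section{Discussion}
\label{s.disc}

By Corollaries \ref{c.up} and \ref{c.low},
$$
\Delta=\frac{5d}{2}-\sqrt{d}+O(1).
$$
In contrast with types A and D, the diameter of cyclohedra is therefore not eventually affine in $d$, even along an arithmetic progression.

The square root also accounts for the values of $\Delta$ computed in \cite{P17}, which seem to grow at rate $7/3$: this is the derivative of $5d/2-\sqrt{d}$ at $d=9$. These values, which were not used in the proofs, are compared below with the two leading terms, rounded to one decimal.
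$$
\begin{array}{c|cccccccccccc}
d&1&2&3&4&5&6&7&8&9&10&11&12\\
\hline
\Delta&1&3&5&7&9&11&14&16&18&21&23&25\\
5d/2-\sqrt{d}&1.5&3.6&5.8&8.0&10.3&12.6&14.9&17.2&19.5&21.8&24.2&26.5
\end{array}
$$

The exact diameter is not determined here. The table suggests that most of the remaining gap lies in the upper bound, whose constant comes mainly from the wasteful count (\ref{e.good}) of the places where a gate can be found. An exact formula would probably require gates that tolerate irregular layers, together with a finer study of the first and last deletions.

\end{document}
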